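\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}

\title{On the Kac Walk and Rademacher Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for $1<p\le2$, a Banach space has Rademacher type $p$ if and only if it satisfies the $L^p$ Poincar\'e inequality for the Kac walk on $SO(n)$ with the same dependence on $n$ as in the scalar case. The equivalence also holds for the corresponding walk on $SL_n(\F_2)$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$, and let $G$ be either $SO(n)$ or $SL_n(\F_2)$, with its Haar probability measure. For $S\subseteq[n]$, let $G_S$ consist of the matrices in $G$ that agree with the identity outside the block $S\times S$. This subgroup is trivial when $|S|\le1$. Given a real Banach space $X$ and an integrable function $f:G\to X$, put
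$$
P_Sf(U)=\int_{G_S}f(UV)\,dV,
\qquad
D_{ij}f=f-P_{\{i,j\}}f.
$$
One step of the Kac walk chooses a uniformly random pair $\{i,j\}$ and multiplies the current matrix by a uniformly random element of $G_{\{i,j\}}$.

Kac \cite{Kac} introduced this walk on the sphere and conjectured that its spectral gap has order $1/n$. Janvresse \cite{Janvresse} proved the conjecture. The exact gap was found by Carlen, Carvalho and Loss \cite{CCL} and by Maslen \cite{Maslen}. For scalar functions on $SO(n)$, the result is
$$
\|f-\E f\|_{L^2(G)}^2\le\frac4{n+2}\sum_{i<j}\|D_{ij}f\|_{L^2(G)}^2.
$$
On $SL_n(\F_2)$, Kassabov's theorem \cite{Kassabov} gives the same inequality up to a universal constant.

We consider the Banach space form of this problem. Given $1<p\le2$, for which spaces $X$ is there a constant $\kappa$, independent of $n$, such that
\begin{equation}\label{eq:kac}
\|f-\E f\|_{L^p(G,X)}^p\le\frac{\kappa^p}{n}\sum_{i<j}\|D_{ij}f\|_{L^p(G,X)}^p
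\end{equation}
for all $f\in L^p(G,X)$? We have not seen this question stated in print. Its counterpart for the Hamming cube is Enflo's problem, which was solved by Ivanisvili, van Handel and Volberg \cite{IVV}. There the answer is Rademacher type $p$, that is, finiteness of the least constant $T_p(X)$ for which
$$
\E\Big\|\sum_j\varepsilon_jx_j\Big\|^p\le T_p(X)^p\sum_j\|x_j\|^p
$$
for all finite sequences in $X$. Here and below the $\varepsilon_j$ are independent uniform signs.

Type $p$ is also necessary for \eqref{eq:kac}. Take $x_1,\ldots,x_{n-1}\in X$, put $x_n=0$, and let $f(U)=\sum_j\sigma_j(U)x_j$, where $\sigma_j(U)$ is the sign of $U_{1j}$ on $SO(n)$ and is $(-1)^{U_{1j}}$ on $SL_n(\F_2)$. Then $\|D_{ij}f\|\le2\|x_i\|+2\|x_j\|$ pointwise. Each value of $(\sigma_1,\ldots,\sigma_{n-1})$ has at least half of its uniform probability. Hence, for independent $U,U'\in G$, Jensen's inequality and \eqref{eq:kac} give
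\begin{equation}\label{eq:necessary}
\E\Big\|\sum_j\varepsilon_jx_j\Big\|^p
\le4\,\E\|f(U)-f(U')\|^p
\le(16\kappa)^p\sum_j\|x_j\|^p.
\end{equation}

Known methods yield \eqref{eq:kac} under two stronger assumptions. If $X$ is a complex interpolation space between a Hilbert space and another Banach space, then the scalar gap implies that $O(n)$ steps of the walk halve the norm of every mean-zero function in $L^p(G,X)$; see \cite{PisierInterpolation}. If $X$ is also $p$-uniformly smooth, then the Markov type theorem of Naor, Peres, Schramm and Sheffield \cite{NPSS} bounds the displacement during those steps. Each assumption forces superreflexivity, whereas a space of type $2$ can be nonreflexive \cite{James}.

Other vector-valued results concern different chains. Cordero-Erausquin and Eskenazis \cite{CE} treated random transpositions under martingale type. Lafforgue \cite{Lafforgue} and Mendel and Naor \cite{MN} constructed graphs that are expanders with respect to all spaces of nontrivial type.

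We show that type $p$ alone implies \eqref{eq:kac}. The central estimate is stated first. On $SO(n)$, it says that revealing one more column changes the conditional expectation of $f$ by no more, on average, than a constant times the effect of one step of the walk. This holds even though moving a column to a typical new position requires $n-1$ steps.

\begin{theorem}\label{thm:column}
Let $1<p\le2$, and let $X$ have Rademacher type $p$. There is a constant $C$, depending only on $p$ and $T_p(X)$, with the following property. Let $2\le m\le n$, let $S$ be a uniformly random $m$-element subset of $[n]$, and let $j$ be uniform in $S$. Then every $f\in L^p(G,X)$ satisfies
$$
\E_{S,j}\|P_{S\setminus\{j\}}f-P_Sf\|_{L^p(G,X)}^p
\le C^p\binom n2^{-1}\sum_{a<b}\|D_{ab}f\|_{L^p(G,X)}^p.
$$
\end{theorem}

Summing these increments gives the characterization.

\begin{theorem}\label{thm:main}
Let $1<p\le2$. For either of the families $SO(n)$ and $SL_n(\F_2)$, a Banach space $X$ satisfies \eqref{eq:kac} with a constant independent of $n$ if and only if $X$ has Rademacher type $p$. The constant can be chosen to depend only on $p$ and $T_p(X)$.
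\end{theorem}

Restricting to functions of the first row gives the inequality for Kac's original walk on the sphere. On $SL_n(\F_2)$, the theorem has a consequence for embeddings.

\begin{corollary}\label{cor:distortion}
Give $SL_n(\F_2)$ the word metric defined by the elementary transvections. Every embedding of this metric space into a Banach space $X$ of type $p\in(1,2]$ has distortion at least $c\,n^{2-1/p}/\log n$, where $c>0$ depends only on $p$ and $T_p(X)$.
\end{corollary}

For comparison, the cube inequality applied to an abelian subgroup of block triangular matrices gives only $c\,n^{2-2/p}/\log n$.

Conditioning on one coordinate at a time is the basis of the scalar arguments in \cite{Janvresse,CCL}. We also use a device from Areshidze's work on the cube \cite{AreshidzeEnflo,AreshidzeTalagrand}: average over a random set of revealed coordinates, and apply type to all possible next increments together. On the cube these increments are conditionally independent, and each is a conditional expectation of one partial difference. Both properties fail on $G$. Lemma~\ref{lem:type} replaces the first, and Theorem~\ref{thm:column} replaces the second.

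Section~2 contains the type inequality for dependent increments and a decomposition of a single increment. The two theorems and the corollary are deduced in Section~3.

\section{Preliminaries}

It is convenient to work with representations. Fix $1<p\le2$ and $T\ge1$. Let $Y$ be a Banach space with $T_p(Y)\le T$, and let $\pi$ be a strongly continuous representation of $G$ by linear isometries of $Y$. Throughout, $C$ denotes a constant that depends only on $p$ and $T$ and may change from line to line. For $j\in S\subseteq[n]$, write
$$
P_S=\int_{G_S}\pi(V)\,dV,
\qquad
D_{ij}=I-P_{\{i,j\}},
\qquad
d_j^S=P_{S\setminus\{j\}}-P_S,
$$
with $P_\varnothing=I$. The setting of the introduction is the case $Y=L^p(G,X)$ and $(\pi(V)f)(U)=f(UV)$. In that case $T_p(Y)=T_p(X)$ by Fubini's theorem.

The operators $P_S$ are contractions, and $P_BP_S=P_SP_B=P_S$ when $B\subseteq S$. For $V\in G_{\{i,j\}}$ we have $\pi(V)-I=(\pi(V)-I)D_{ij}$, so
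\begin{equation}\label{eq:step}
\|\pi(V)y-y\|\le2\|D_{ij}y\|.
\end{equation}

The first lemma is the discrete form of the averaging identity in \cite{AreshidzeEnflo,AreshidzeTalagrand}.

\begin{lemma}\label{lem:average}
For every $y\in Y$,
$$
y-P_{[n]}y=\sum_{m=2}^n\frac1m\,\E_{|S|=m}\sum_{j\in S}d_j^Sy.
$$
\end{lemma}

\begin{proof}
Deleting a uniform element from a uniform $m$-element set leaves a uniform $(m-1)$-element set. The $m$-th summand is therefore $\E_{|S|=m-1}P_Sy-\E_{|S|=m}P_Sy$. The sum telescopes, and $P_S=I$ for $|S|=1$.
\end{proof}

\begin{lemma}\label{lem:type}
For every $S\subseteq[n]$ and $y\in Y$,
$$
\Big\|\sum_{j\in S}d_j^Sy\Big\|\le36\,T\Big(\sum_{j\in S}\|d_j^Sy\|^p\Big)^{1/p}.
$$
\end{lemma}

\begin{proof}
We may take $S=[m]$. For $m\le4$ the triangle inequality suffices, so assume $m\ge5$. Partition $[m]$ into at most nine sets of size at most $m/5$. Let $J$ be one of them, and put $y_j=d_j^Sy$. It is enough to prove
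\begin{equation}\label{eq:piece}
\Big\|\sum_{j\in J}y_j\Big\|\le4TM,
\qquad
M=\Big(\sum_{j\in J}\|y_j\|^p\Big)^{1/p}.
\end{equation}

We introduce a homogeneous space $\Omega$ for $G_S$. In the orthogonal case, $\Omega$ is the unit sphere of $\mathbb R^m$, $\omega_j=e_j$, and a \emph{frame} is an orthonormal sequence. In the finite case, $\Omega$ consists of the pairs $(u,\xi)$ of a vector and a linear functional on $\F_2^m$ with $\xi(u)=1$. The action is $V(u,\xi)=(Vu,\xi V^{-1})$, we put $\omega_j=(e_j,e_j^*)$, and a frame is a sequence with $\xi_a(u_b)=\delta_{ab}$. In both cases the stabilizer of $\omega_j$ is $G_{S\setminus\{j\}}$, and $G_S$ is transitive on frames of any fixed length less than $m$.

The vector $y_j$ is fixed by $G_{S\setminus\{j\}}$. Thus $g_j(V\omega_j)=\pi(V)y_j$ defines a function on $\Omega$ of constant norm $\|y_j\|$. For a frame $v=(v_j)_{j\in J}$, set $F(v)=\sum_{j\in J}g_j(v_j)$.

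Suppose that $v$ and $w$ together form a frame. Exchanging $v_j$ with $w_j$ for any chosen set of indices produces another frame, so the exchange is realized by an element of $G_S$. Consequently, for every choice of signs,
$$
\|F(v)-F(w)\|=\Big\|\sum_{j\in J}\varepsilon_j\big(g_j(v_j)-g_j(w_j)\big)\Big\|.
$$
By type, this number is at most $2TM$.

Now let $v,v'$ be arbitrary frames indexed by $J$. There is a frame $w$ that forms a frame together with $v$ and also together with $v'$. In the orthogonal case, choose $w$ in the orthogonal complement of both frames. In the finite case, restrict the duality pairing to the vectors annihilated by all functionals of $v,v'$ and the functionals annihilating all vectors of $v,v'$. The restricted pairing has rank at least $m-4|J|\ge|J|$, which provides $w$.

It follows that $\|F(v)-F(v')\|\le4TM$. Take $v=(\omega_j)_{j\in J}$ and $v'=Vv$, and average over $V\in G_S$. The average of $F(Vv)=\pi(V)F(v)$ is $P_S\sum_{j\in J}y_j=0$. This proves \eqref{eq:piece}.
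\end{proof}

For small sets we will use the following crude bound.

\begin{lemma}\label{lem:crude}
For $j\in S\subseteq[n]$ and $y\in Y$,
$$
\|d_j^Sy\|\le4\sum_{\{a,b\}\subseteq S}\|D_{ab}y\|.
$$
\end{lemma}

\begin{proof}
Every $V\in G_S$ is a product of elements of the groups $G_{\{a,b\}}$, $\{a,b\}\subseteq S$, in which each pair occurs at most twice. Indeed, the entries below the diagonal can be eliminated one column at a time, using each pair once. In the orthogonal case we keep the pivots positive and arrive at the identity. In the finite case we arrive at an upper unitriangular matrix, whose remaining entries are eliminated using each pair once more.

Since $d_j^Sy=P_{S\setminus\{j\}}(y-P_Sy)$, we have $\|d_j^Sy\|\le\sup_{V\in G_S}\|y-\pi(V)y\|$. Apply \eqref{eq:step} to each factor.
\end{proof}

We next recall two classical consequences of nontrivial type. Let $\gamma_m$ be the standard Gaussian measure on $\mathbb R^m$, and let $Q_d$ be the orthogonal projection onto the span of the Hermite polynomials of total degree $d$.

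\begin{lemma}\label{lem:pisier}
There are $1<r\le2$ and $K\ge1$, depending only on $p$ and $T$, such that $Z=Y^*$ satisfies
\begin{equation}\label{eq:dualtype}
\Big(\E\Big\|\sum_i\varepsilon_iz_i\Big\|^2\Big)^{1/2}\le K\Big(\sum_i\|z_i\|^r\Big)^{1/r}
\end{equation}
for all finite sequences in $Z$, and
\begin{equation}\label{eq:chaos}
\|Q_d\|_{L^2(\gamma_m,Z)\to L^2(\gamma_m,Z)}\le K^d
\qquad(m\ge1,\ d\ge0).
\end{equation}
\end{lemma}

Inequality \eqref{eq:dualtype} holds because nontrivial type passes to the dual \cite{Giesy,PisierType}; Kahane's inequality allows the second moment on the left. Pisier \cite{PisierHolomorphic} proved the bound $K^d$ for the projections onto Walsh degree $d$, in every space of nontrivial type. Its standard Gaussian form \eqref{eq:chaos} follows by substituting normalized sums of signs into a polynomial and using the central limit theorem. The constants are uniform over all $Y$ with $T_p(Y)\le T$: otherwise, apply these results to the $\ell_p$-sum of a sequence of counterexamples.

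From now on $Z=Y^*$ and $\alpha=1-1/r$. The next estimate uses Hoeffding's decomposition \cite{Hoeffding}.

\begin{lemma}\label{lem:ustat}
Let $\zeta_i^a$, for $a\in[s]$ and $i\in[\ell]$, be independent with common law $\nu$, and let $h\in L^2(\nu^s,Z)$. For $A\subseteq[s]$, put
$$
h_A=\sum_{J\subseteq A}(-1)^{|A\setminus J|}\,\E_Jh,
$$
where $\E_J$ is conditional expectation given the variables indexed by $J$. Then
$$
\Big\|\ell^{-s}\sum_{i_1,\ldots,i_s}h(\zeta_{i_1}^1,\ldots,\zeta_{i_s}^s)\Big\|_{L^2(Z)}
\le\sum_{A\subseteq[s]}(2K\ell^{-\alpha})^{|A|}\|h_A\|_{L^2(Z)}.
$$
\end{lemma}

\begin{proof}
Let $\eta_1,\ldots,\eta_\ell$ be $Z$-valued random variables that are independent and centered conditionally on some $\sigma$-algebra. Symmetrization, \eqref{eq:dualtype} and Minkowski's inequality give
$$
\Big\|\frac1\ell\sum_i\eta_i\Big\|_{L^2(Z)}
\le\frac{2K}\ell\Big(\sum_i\|\eta_i\|_{L^2(Z)}^r\Big)^{1/r}
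\le2K\ell^{-\alpha}\max_i\|\eta_i\|_{L^2(Z)}.
$$
We have $h=\sum_Ah_A$. The function $h_A$ depends only on the variables in $A$ and is centered in each of them. Apply the displayed inequality to the average of $h_A$ once for each index $i_a$, $a\in A$, conditioning on the other groups of variables. Then sum over $A$.
\end{proof}

The last lemma splits an increment into two parts. One is controlled by single steps of the walk. The other is very small on vectors fixed by a large block subgroup.

\begin{lemma}\label{lem:split}
Let $j\in S\subseteq[n]$, with $|S|=m\ge3$. There is an operator $H$ on $Y$ such that $HP_S=0$,
\begin{equation}\label{eq:low}
\|d_j^Sy-Hy\|\le\frac C{m-1}\sum_{i\in S\setminus\{j\}}\|D_{ij}y\|
\qquad(y\in Y),
\end{equation}
and
\begin{equation}\label{eq:high}
\|HP_B\|_{Y\to Y}\le\frac C{|B|^2}
\qquad(j\in B\subseteq S).
\end{equation}
\end{lemma}

\begin{proof}
We may take $S=[m]$ and $j=1$. Write $k=|B|$.

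We first transfer operator bounds to spaces of functions. If $L=\int\pi(V)\,d\mu(V)$ for a finite signed measure $\mu$ on $G_S$, let
$$
\widetilde Lf(U)=\int f(UV)\,d\mu(V).
$$
Testing on $f(U)=\pi(U)y$, and then pairing with $Z$-valued functions, we obtain
\begin{equation}\label{eq:transfer}
\|L\|_{Y\to Y}
\le\|\widetilde L\|_{L^2(G_S,Y)\to L^2(G_S,Y)}
\le\|\widetilde L^*\|_{L^2(G_S,Z)\to L^2(G_S,Z)}.
\end{equation}
Here $\widetilde L^*$ is the adjoint on scalar functions. In both constructions below, $\widetilde H$ is an orthogonal projection on scalar functions and has norm at most $C$ on $L^2(G_S,Z)$. Hence \eqref{eq:high} will follow from
\begin{equation}\label{eq:dualhigh}
\|\widetilde P_B\widetilde Hf\|_{L^2(G_S,Z)}\le Ck^{-2}\|\widetilde Hf\|_{L^2(G_S,Z)}.
\end{equation}
Since $\widetilde P_B$ is a contraction, we need to prove \eqref{eq:dualhigh} only when $k$ exceeds a constant depending on $p$ and $T$.

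\smallskip
\emph{The finite case.}
Take $H=d_1^S$. Then $HP_S=0$, and \eqref{eq:low} is trivial. With $\Omega$ as in Lemma~\ref{lem:type}, we have $\widetilde Hf(U)=g(U\omega_1)$ for a mean-zero function $g:\Omega\to Z$.

Consider pairs $(E,E')$ consisting of a $k$-dimensional space of vectors and a $k$-dimensional space of functionals whose pairing is nondegenerate. Let $A_kg(E,E')$ be the average of $g$ over $\Omega\cap(E\times E')$. The group $G_S$ is transitive on such pairs, so the left side of \eqref{eq:dualhigh} equals $\|A_kg\|_{L^2(Z)}$ for the uniform measure on them.

Extend $g$ by zero to the vector space $\F_2^m\times(\F_2^m)^*$. This preserves mean zero and does not increase the normalized $L^2$ norm. Put $s=\lceil2/\alpha\rceil$ and $\ell=\lfloor k/s\rfloor$. Choose $k$ independent uniform elements $(u_a,\xi_a)$ of this vector space, and label $s\ell$ of them as $\zeta_i^a$. The function $h(\zeta^1,\ldots,\zeta^s)=g(\zeta^1+\cdots+\zeta^s)$ is centered in each variable. By Lemma~\ref{lem:ustat}, the average
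$$
W=\ell^{-s}\sum_{i_1,\ldots,i_s}g(\zeta_{i_1}^1+\cdots+\zeta_{i_s}^s)
$$
satisfies
$$
\|W\|_{L^2(Z)}\le(2K\ell^{-\alpha})^s\|g\|_{L^2(\Omega,Z)}\le Ck^{-2}\|g\|_{L^2(\Omega,Z)}.
$$

Let $\mathcal A$ be the event that $(\xi_a(u_b))_{a,b\le k}$ is invertible. The vectors $u_a$ are linearly independent with probability at least $\prod_{i\ge1}(1-2^{-i})>1/4$. When they are, this matrix is uniform, so $\mathbb P(\mathcal A)\ge1/16$.

Conditionally on $\mathcal A$, the pair of spans $(E,E')$ is uniform. Given also the spans, $(u_a)$ and $(\xi_a)$ are independent uniform bases. Each argument of $g$ in $W$ is therefore uniform on $(E\setminus\{0\})\times(E'\setminus\{0\})$. Thus
$$
\E[W\mid\mathcal A,E,E']=\frac{2^{k-1}}{2^k-1}\,A_kg(E,E').
$$
Jensen's inequality gives $\|A_kg\|_{L^2(Z)}\le8\|W\|_{L^2(Z)}$, which proves \eqref{eq:dualhigh}.

\smallskip
\emph{The orthogonal case: definition of $H$.}
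Let $\Pi_d$ be the projection onto spherical harmonics of degree $d$ on $\mathbb S^{m-1}$. Write its kernel, with respect to the uniform probability measure, as $z_d(\langle u,v\rangle)$. Define
$$
R_d=\int_{G_S}z_d(\langle Ve_1,e_1\rangle)\,\pi(V)\,dV,
\qquad
H=P_{S\setminus\{1\}}-\sum_{d=0}^{N-1}R_d,
\qquad
N=\lceil8/\alpha\rceil.
$$
We have $R_0=P_S$ and $R_dP_S=0$ for $d\ge1$, so $HP_S=0$. If $\widetilde P_{S\setminus\{1\}}f(U)=g(Ue_1)$, then $\widetilde R_df(U)=(\Pi_dg)(Ue_1)$.

We claim that
\begin{equation}\label{eq:harmonic}
\|\Pi_d\|_{L^2(\mathbb S^{m-1},Z)\to L^2(\mathbb S^{m-1},Z)}\le C
\qquad(d<N).
\end{equation}
The map $\iota g(x)=g(x/|x|)$ is an isometry into $L^2(\gamma_m,Z)$. Its scalar adjoint $\iota^*$ averages over the radius and is a contraction on $Z$-valued functions. The operator $\iota^*Q_d\iota$ commutes with $O(m)$ and annihilates spherical harmonics of degree greater than $d$. Therefore
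$$
\iota^*Q_d\iota=\sum_{a=0}^dc_{d,a}\Pi_a,
\qquad 0\le c_{d,a}\le1.
$$

A nonzero homogeneous harmonic polynomial $q$ of degree $d$ lies in the range of $Q_d$. Pairing $\iota(q|_{\mathbb S^{m-1}})$ with $q$ and using Cauchy--Schwarz, we get, for $\zeta\sim\gamma_m$,
$$
c_{d,d}\ge\frac{(\E|\zeta|^d)^2}{\E|\zeta|^{2d}}\ge\frac1{2^dd!}.
$$
The last inequality uses $(\E|\zeta|)^2\ge(\E|\zeta|^2)^3/\E|\zeta|^4\ge m/2$ and $\E|\zeta|^{2d}=\prod_{a<d}(m+2a)\le m^dd!$. By \eqref{eq:chaos},
$$
\|\Pi_d\|\le2^dd!\Big(K^d+\sum_{a<d}\|\Pi_a\|\Big).
$$
Induction proves \eqref{eq:harmonic}. In particular, $\widetilde H$ is bounded as required, and \eqref{eq:transfer} gives $\|R_d\|_{Y\to Y}\le C$ for $d<N$.

\smallskip
\emph{The orthogonal case: proof of \eqref{eq:low}.}
Fix $y\in Y$ and $1\le d<N$. The function
$$
\varphi(w)=\int_{G_S}z_d(\langle Vw,e_1\rangle)\,\pi(V)y\,dV
$$
is a $Y$-valued spherical harmonic of degree $d$, and $\varphi(U^{-1}e_1)=R_d\pi(U)y$ for $U\in G_S$. For $2\le i\le m$, put
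$$
\varphi_i(\theta)=\varphi(e_1\cos\theta+e_i\sin\theta)-\varphi(e_1).
$$
This is a trigonometric polynomial of degree at most $d$. By \eqref{eq:step}, its norm is everywhere at most $2\|R_d\|\,\|D_{1i}y\|$. Bernstein's inequality, applied after composing with linear functionals, gives
$$
\|\varphi_i''(0)\|\le2d^2\|R_d\|\,\|D_{1i}y\|.
$$
The sum of these second derivatives is the spherical Laplacian of $\varphi$ at $e_1$, namely $-d(d+m-2)R_dy$. Consequently,
$$
\|R_dy\|\le\frac{2d\|R_d\|}{m-1}\sum_{i=2}^m\|D_{1i}y\|.
$$
Since $d_1^S-H=\sum_{d=1}^{N-1}R_d$, this proves \eqref{eq:low}.

\smallskip
\emph{The orthogonal case: proof of \eqref{eq:dualhigh}.}
Write $\widetilde Hf(U)=g(Ue_1)$, so that $\Pi_dg=0$ for $d<N$. For a $k$-dimensional subspace $E$, let $A_kg(E)$ be the average of $g$ over its unit sphere. The left side of \eqref{eq:dualhigh} is $\|A_kg\|_{L^2(Z)}$, with $E$ uniform on the Grassmannian.

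The function $F=\iota g$ is orthogonal to all polynomials of degree less than $N$. We claim that the Ornstein--Uhlenbeck operators $T_\rho=\sum_d\rho^dQ_d$ satisfy
\begin{equation}\label{eq:tail}
\|T_\rho F\|_{L^2(Z)}\le(2K\rho)^N\|g\|_{L^2(Z)}
\qquad(0\le\rho\le1).
\end{equation}
For $2K\rho\le1$, sum \eqref{eq:chaos} over $d\ge N$. For $2K\rho>1$, use that $T_\rho$ is a contraction.

Put $\ell=\lfloor\sqrt k\rfloor$ and $s=\lfloor\ell^\alpha/(4K)\rfloor$. Then $s\ell\le k$ and, for large $k$, $s\ge k^{\alpha/2}/C$. Choose $k$ independent standard Gaussian vectors in $\mathbb R^m$, and label $s\ell$ of them as $\zeta_i^a$. Define
$$
h(\zeta^1,\ldots,\zeta^s)=F\Big(\frac{\zeta^1+\cdots+\zeta^s}{\sqrt s}\Big),
\qquad
W=\ell^{-s}\sum_{i_1,\ldots,i_s}h(\zeta_{i_1}^1,\ldots,\zeta_{i_s}^s).
$$
Mehler's formula shows that $\E_Jh$ has the same norm as $T_{\sqrt{|J|/s}}F$. Thus $h_\varnothing=0$, and for $|A|=a\ge1$, \eqref{eq:tail} gives
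$$
\|h_A\|_{L^2(Z)}\le2^a(2K)^N(a/s)^{N/2}\|g\|_{L^2(Z)}.
$$
Now apply Lemma~\ref{lem:ustat}. Since $4Ks\ell^{-\alpha}\le1$ and $\alpha N\ge8$,
$$
\begin{aligned}
\|W\|_{L^2(Z)}
&\le(2K)^Ns^{-N/2}\sum_{a=1}^s\binom sa(4K\ell^{-\alpha})^aa^{N/2}\,\|g\|_{L^2(Z)}\\
&\le(2K)^Ns^{-N/2}\sum_{a\ge1}\frac{a^{N/2}}{a!}\,\|g\|_{L^2(Z)}
\le Ck^{-2}\|g\|_{L^2(Z)}.
\end{aligned}
$$

Let $E$ be the span of all $k$ Gaussian vectors. It is uniform on the Grassmannian, and the conditional law of the vectors given $E$ is invariant under the orthogonal group of $E$. Every fixed nontrivial linear combination of them therefore has a conditionally uniform direction in $E$. It follows that $\E[W\mid E]=A_kg(E)$. Jensen's inequality now gives \eqref{eq:dualhigh}.
\end{proof}

\section{Proofs of the Main Results}

We keep the notation of Section~2 and argue for an arbitrary vector $y\in Y$. The statements for functions follow by taking $Y=L^p(G,X)$ and $y=f$.

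Let $(j_1,\ldots,j_n)$ be a uniformly random ordering of $[n]$, and put
$$
S_m=\{j_1,\ldots,j_m\},
\qquad
\beta_m=\big(\E\|d_{j_m}^{S_m}y\|^p\big)^{1/p}
\qquad(2\le m\le n).
$$
In particular,
\begin{equation}\label{eq:beta2}
\beta_2^p=\binom n2^{-1}\sum_{a<b}\|D_{ab}y\|^p.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:column}]
We must show that $\beta=\max_m\beta_m$ is at most $C\beta_2$. Lemma~\ref{lem:crude} and Minkowski's inequality give
\begin{equation}\label{eq:polynomial}
\beta_k\le2k^2\beta_2.
\end{equation}

Fix $m\ge3$, and let $H$ be the operator of Lemma~\ref{lem:split} for the set $S_m$ and its element $j_1$. Since $P_{S_1}=I$ and $HP_{S_m}=0$,
$$
Hy=\sum_{k=2}^mH(P_{S_{k-1}}-P_{S_k})y
=\sum_{k=2}^mHP_{S_{k-1}}\,d_{j_k}^{S_k}y.
$$
Every set $S_{k-1}$ contains $j_1$. Hence \eqref{eq:low} and \eqref{eq:high} yield
$$
\|d_{j_1}^{S_m}y\|
\le\frac{C_0}{m-1}\sum_{k=2}^m\|D_{j_1j_k}y\|
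+C_0\sum_{k=2}^m\frac{\|d_{j_k}^{S_k}y\|}{k^2},
$$
where $C_0$ depends only on $p$ and $T$.

The pairs $(S_m,j_1)$ and $(S_m,j_m)$ have the same law, and each $\{j_1,j_k\}$ is a uniform two-element set. Taking $L^p$ norms over the ordering, we obtain
\begin{equation}\label{eq:recursion}
\beta_m\le C_0\beta_2+C_0\sum_{k=2}^m\frac{\beta_k}{k^2}.
\end{equation}
Taking $C_0\ge1$, this holds for $m=2$ as well.

Choose $k_0$ so that $C_0\sum_{k>k_0}k^{-2}\le1/2$. In \eqref{eq:recursion}, use \eqref{eq:polynomial} for $k\le k_0$ and $\beta_k\le\beta$ for $k>k_0$. We get
$$
\beta\le C_0(1+2k_0)\beta_2+\frac\beta2.
$$
Thus $\beta\le2C_0(1+2k_0)\beta_2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The necessity of type $p$ was shown in \eqref{eq:necessary}. For sufficiency, Lemmas~\ref{lem:average} and~\ref{lem:type} and Jensen's inequality give
$$
\begin{aligned}
\|y-P_{[n]}y\|
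&\le36\,T\sum_{m=2}^n\frac1m\,\E_{|S|=m}\Big(\sum_{j\in S}\|d_j^Sy\|^p\Big)^{1/p}\\
&\le36\,T\sum_{m=2}^nm^{1/p-1}\beta_m.
\end{aligned}
$$
By Theorem~\ref{thm:column}, the last expression is at most $Cn^{1/p}\beta_2$. Using \eqref{eq:beta2}, we conclude that
$$
\|y-P_{[n]}y\|^p\le\frac Cn\sum_{a<b}\|D_{ab}y\|^p.
$$
Since $P_{[n]}f=\E f$, this is \eqref{eq:kac}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:distortion}]
Let $\varrho$ be the word metric on $G=SL_n(\F_2)$, and suppose that
$$
\varrho(U,V)\le\|f(U)-f(V)\|\le L\,\varrho(U,V)
\qquad(U,V\in G).
$$
We have $|G|\ge2^{n^2-2}$, and a ball of radius $t$ has at most $n^{2t}$ elements. For $t=(n^2-3)/(2\log_2n)$, at least half of all pairs are therefore at distance greater than $t$. It follows that $\|f-\E f\|_{L^p(G,X)}\ge t/4$.

Each element of $G_{\{i,j\}}$ is a product of at most three elementary transvections, so $\|D_{ij}f\|\le3L$ pointwise. Theorem~\ref{thm:main} gives $t/4\le Cn^{1/p}L$, which is the asserted bound.
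\end{proof}

\begin{remark}
The restriction $p>1$ cannot be removed for $SL_n(\F_2)$. Every Banach space has type $1$, and $(G,\varrho)$ embeds isometrically into $\ell_\infty^{|G|}$. For this embedding, the preceding computation shows that \eqref{eq:kac} with $p=1$ requires $\kappa\ge cn/\log n$.

Since $T_p(\ell_\infty^{|G|})\to1$ as $p\to1$ for fixed $n$, the constant in Theorem~\ref{thm:main} cannot be a universal multiple of $T_p(X)$. This differs from the cube, where such a bound holds \cite{IVV}. We have not determined the optimal dependence on $p$ and $T_p(X)$.
\end{remark}

\end{document}
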